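\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uX}{\underline{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\OP}{O_{\P}}
\newcommand{\oP}{o_{\P}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Epidemics with general transmission times]{Epidemics with general transmission times\\ on critical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

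\begin{abstract}
We consider SIR epidemics in the critical window on a random graph with given degrees. Infectivity may vary between individuals, and the time taken by a transmission need only have a finite mean. The degrees may be light-tailed, heavy-tailed, or a mixture of the two. We prove that the epidemic curves of the largest outbreaks converge jointly to Lamperti transforms of the excursions of a process with a Brownian part and randomly weighted jumps. This extends a theorem of Clancy, which treats i.i.d.\ power-law degrees and certain transmission in exactly one day. The finite mean condition cannot be removed. The proof uses no scaling limit of the graph as a metric space.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a disease enters a population through one person, and that each case causes about one further case. Most such outbreaks end at once, but a few last a long time. We want to describe how many people are ill at each moment of a long outbreak.

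Clancy \cite{Cl} answered this for a disease which passes from each case to all of its neighbors in exactly one day, on a critical configuration model with i.i.d.\ power-law degrees. An outbreak is then a connected component, and its epidemic curve is the height profile of that component. The limit is a time-changed excursion, whose jumps come from super-spreaders.

Most epidemic models, including the Markovian SIR model, are not of this kind. Transmission takes a random time, so generations overlap. Some cases are more infectious than others, so outbreaks are not the components of an undirected graph. We prove the limit theorem for such epidemics, and for degree sequences of no prescribed shape.

\subsection{Weak convergence results}

Let $d_1\ge\dots\ge d_n\ge1$ be integers, depending on $n$, with even sum $\ell$. The configuration model is the multigraph obtained by giving $d_v$ half-edges to vertex $v$ and matching all half-edges uniformly at random.

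Independently of the graph and of each other, the vertices receive \emph{histories}. The history of $v$ consists of a random probability measure $Q_v$ on $(0,\infty]$, an illness duration $\eta_v\ge0$, and \emph{delays} $\xi_{v,1},\dots,\xi_{v,d_v}$ which, given $(Q_v,\eta_v)$, are i.i.d.\ with law $Q_v$. The pairs $(Q_v,\eta_v)$ are copies of a pair $(Q^{(n)},\eta^{(n)})$. If $v$ is infected at time $t_v$, it makes a contact along its $j$th half-edge at time $t_v+\xi_{v,j}$, provided this time is finite. The contact infects the vertex at the other end if that vertex is still susceptible. Put
\[
V^{(n)}=Q^{(n)}((0,\infty)),\qquad p_n=\E V^{(n)},\qquad F_n=p_n^{-1}\,\E\big[Q^{(n)}(\,\cdot\cap(0,\infty))\big].
\]
Thus $V^{(n)}$ is the infectivity of an individual, and $F_n$ is the law of a delay given that it is finite. The model of \cite{Cl} is $Q^{(n)}=\delta_1$, $\eta^{(n)}=1$. In the Markovian model with infection rate $\beta$ and recovery rate $\rho$, we have $\eta^{(n)}\sim\mathrm{Exp}(\rho)$, $V^{(n)}=1-e^{-\beta\eta^{(n)}}$ and $F_n=\mathrm{Exp}(\beta+\rho)$.

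An outbreak starts from an \emph{index case}, chosen among the susceptible vertices with probability proportional to degree. When it is over we start another one, and so on until no susceptible vertex remains. Nobody is infected twice. Let $O_{n,1},O_{n,2},\dots$ be the outbreaks in decreasing order of size, followed by empty sets. When $Q^{(n)}=\delta_1$ these are the components, rooted as in \cite{Cl}.

A contact is \emph{pending} at time $t$ if $t_v\le t<t_v+\xi_{v,j}<\infty$ and no contact has crossed its edge by time $t$. Measure time in $O_{n,i}$ from the infection of its index case. Let $A_{n,i}(t)$ be the number of its pending contacts at time $t$, and let $C_{n,i}(t)$ be the number of its members infected by time $t$.

Write $(d)_3=d(d-1)(d-2)$ and $\nu_n=\ell^{-1}\sum_i d_i(d_i-1)$. Given a positive sequence $a=a_n$, set
\[
b=\ell/a,\qquad c=\ell/a^2 .
\]
A large outbreak will have width of order $a$, size of order $b$, and time scale $c$. We assume the following as $n\to\infty$.
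\begin{enumerate}
\item[(A1)] $c\to\infty$, $\sum_i d_i^3=O(a^3)$, $d_i/a\to\theta_i\geq 0$ for each $i$, and $a^{-3}\sum_i(d_i)_3\to\kappa+\sum_i\theta_i^3$ for some $\kappa\ge0$.
\item[(A2)] $\kappa>0$ or $\sum_i\theta_i^2=\infty$.
\item[(A3)] $V^{(n)}\Rightarrow V$ with $p:=\E V>0$, and $c\,(p_n\nu_n-1)\to\lambda\in\R$.
\item[(A4)] $F_n$ converges weakly to a law $F$ on $(0,\infty)$ with finite mean $m$, and the mean of $F_n$ converges to $m$.
\end{enumerate}
Assumption (A3) defines the critical window. Under it, every degree sequence with $d_1=o(\sqrt\ell)$ satisfies (A1) along a subsequence, with $a^3=\sum_id_i^3$. If the disease does not depend on $n$, then (A4) says only that $m<\infty$.

Let $q=\E V^2$. Take a standard Brownian motion $B$, copies $V_i$ of $V$, and exponential variables $E_i$ of rate $\theta_i$, all independent, with $E_i=\infty$ if $\theta_i=0$. Define
\begin{equation}\label{eq:X}
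X(t)=\sqrt{q\kappa}\,B(t)+\lambda t-\frac{p\kappa t^2}{2}+\sum_{i\ge1}\theta_i\big(V_i\one_{\{E_i\le t\}}-p\theta_it\big).
\end{equation}
Put $\uX(t)=\inf_{s\le t}X(s)$ and $\cR=X-\uX$. We write $\D$ for the space of c\`adl\`ag functions on $\R_+$ with the Skorohod $J_1$ topology.

\begin{thm}\label{thm:main}
Assume (A1)--(A4). Almost surely, the excursions of $\cR$ away from zero can be listed as $\e_1,\e_2,\dots$ with lengths $\zeta_1>\zeta_2>\cdots$, and $\int_{0+}ds/\e_i(s)<\infty$ for all $i$. In the product topology on $(\D^2\times\R^2)^\infty$,
\[
\left(\frac{A_{n,i}(c\,\cdot)}{a},\ \frac{C_{n,i}(c\,\cdot)}{b},\ \frac{\sup_t A_{n,i}(t)}{a},\ \frac{\#O_{n,i}}{b}\right)_{i\ge1}\Longrightarrow\big(Z_i,\ C_i,\ \sup\e_i,\ \zeta_i\big)_{i\ge1},
\]
where $(Z_i,C_i)$ is the unique solution of
\begin{equation}\label{eq:lamperti}
Z_i=\e_i\circ C_i,\qquad C_i(t)=\frac1m\int_0^tZ_i(s)\,ds,\qquad C_i(t)>0\ \text{ for all }t>0 .
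\end{equation}
The same holds on the uniform simple graph with degrees $d_1,\dots,d_n$.
\end{thm}

The delays enter the limit only through their mean. That mean has to be finite.

\begin{prop}\label{prop:infinite}
Assume (A1)--(A3), and let $F_n$ converge weakly to a law on $(0,\infty)$ with infinite mean. Then $\#O_{n,i}/b\Rightarrow\zeta_i$, but $C_{n,i}(ct)/b\to0$ in probability for all $i$ and $t$.
\end{prop}

\subsection{The number of ill individuals, and i.i.d.\ degrees}

Let
\[
I_{n,i}(t)=\#\{v\in O_{n,i}:t_v\le t<t_v+\eta_v\}
\]
be the number of individuals who are ill at time $t$. When $\eta_v=1$, this is the number infected during the last day.

\begin{thm}\label{thm:prev}
Assume (A1)--(A4), and that $\eta^{(n)}\Rightarrow\eta$ with $\E\eta^{(n)}\to\E\eta<\infty$. Assume either that $F$ is non-arithmetic, or that all finite delays and illness durations are integers and $F$ has span one. Then, jointly in $i$ and with the convergence in Theorem \ref{thm:main},
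\[
a^{-1}I_{n,i}(c\,\cdot)\Longrightarrow\frac{\E\eta}{m}\,Z_i
\]
in $L^1(\R_+)$ and in the sense of finite-dimensional distributions. If $\theta_1=0$, the convergence also holds in $\D$, together with that of the suprema over $\R_+$. The same holds on the uniform simple graph.
\end{thm}

Section \ref{sec:disc} explains why convergence in $\D$ is not asserted here when the limit has jumps.

\begin{cor}\label{cor:iid}
Let the degrees be i.i.d.\ copies of a positive integer variable $d$, with one degree increased by one if the sum is odd. Let the law of $(Q^{(n)},\eta^{(n)})$ be fixed, with $m<\infty$ and $p\,\E[d(d-1)]=\E d$. Suppose that for some $\alpha\in(1,2)$ and $w>0$,
\[
n\P(d>ax)\to\Pi((x,\infty)):=wx^{-\alpha-1},\qquad x>0 .
\]
Then the conclusion of Theorem \ref{thm:main} holds, as does that of Theorem \ref{thm:prev} under its conditions on $F$ and $\eta$. Here $\kappa=0$, and \eqref{eq:X} is read conditionally on random parameters: $(\theta_i)$ are the ranked atoms of a Poisson process with intensity $\Pi$, and
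\[
\lambda=p\lim_{\eps\downarrow0}\Big(\sum_i\theta_i^2\one_{\{\theta_i>\eps\}}-\int_\eps^\infty x^2\,\Pi(dx)\Big).
\]
If $Q^{(n)}=\delta_1$, then $A_{n,i}(t)$ may be replaced by the number of individuals infected on day $\fl t$.
\end{cor}

Theorem 1 of \cite{Cl} is the case where $Q^{(n)}=\delta_1$, $\P(d=k)\sim\mathrm{const}\cdot k^{-\alpha-2}$ and $a=n^{1/(\alpha+1)}$. The limit there is described through a tilted stable process, with a time unit that differs from ours by the factor $\E d$.

\subsection{Relation to other works and proof structure}

The closest earlier work is \cite{Cl}; for the Erd\H{o}s--R\'enyi graph see \cite{MS}. The idea of obtaining a profile by time-changing a walk comes from \cite{AMP,CPU,AUB}. Limits of critical component sizes go back to Aldous \cite{Ald}, and are proved for configuration models in \cite{NP,Jos,DHLS1,DHLS2}. When $V$ is constant, $X/p$ is one of the processes of Aldous and Limic \cite{AL}.

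Critical epidemics with homogeneous mixing are studied in \cite{ML,HJL}. On graphs with given degrees, \cite{BR,JLW} treat supercritical epidemics, and \cite{JLWH} finds the final size of barely supercritical Markovian epidemics under a third moment condition. That the mean generation time sets the time scale is familiar from critical branching processes \cite{Sag}. We know of no earlier limit theorem for the epidemic curve in the critical window of the configuration model with random delays or random infectivity.

The main difficulty is the last condition in \eqref{eq:lamperti}. Without it, any delayed copy of the solution is again a solution, so one must show that a large outbreak does not linger while it is small. In \cite{Cl} this is deduced from the Gromov--Hausdorff--Prokhorov limit of \cite{CKG}. For trees, \cite{AUB} uses a path transformation, and assumes that $1/\e$ is integrable at the right end of the excursion. For $Q^{(n)}=\delta_1$ one could probably extend the method of \cite{Cl} to further degree sequences by using the metric limits in \cite{BDHS,BlR}. We know of no such limit for outbreaks with random infectivity, and we argue directly.

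There are three main steps.
\begin{enumerate}
\item The time integral of the number of pending contacts is close to $m$ times the number of contacts made. This is Little's law from queueing theory \cite{Lit}, and it replaces the discrete Lamperti identity (Lemma \ref{lem:little}).
\item With $R$ contacts pending, a contact therefore takes time about $m/R$; compare the use of sums of reciprocals to bound heights of trees in \cite{AB}. On the other hand, the chance of growing from $R$ to order $a$ is $O(R/a)$. The two factors cancel, and this rules out lingering (Lemma \ref{lem:entrance}).
\item No large outbreak starts late. For this we use an exact decomposition of the reproduction number (Lemma \ref{lem:late}).
\end{enumerate}
Section \ref{sec:general} states two deterministic convergence results, which are proved in Section \ref{sec:proofs} after the preliminaries of Section \ref{sec:prelim}. Section \ref{sec:cm} applies them to the epidemic.

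\section{General Convergence Results}\label{sec:general}

Call $\e\in\D$ an \emph{excursion of length} $\zeta\in(0,\infty)$ if $\e(0)=\e(\zeta-)=0$, $\e$ vanishes on $[\zeta,\infty)$, and $\e(u)\wedge\e(u-)>0$ on $(0,\zeta)$. If $\int_{0+}ds/\e(s)<\infty$, its \emph{Lamperti pair} is
\[
C(t)=\zeta\wedge\inf\Big\{u\in[0,\zeta):m\int_0^u\frac{ds}{\e(s)}>t\Big\},\qquad Z=\e\circ C .
\]
The function $C$ is continuous, tends to $\zeta$, and is strictly increasing while it is below $\zeta$. By separation of variables, $(Z,C)$ is the unique solution of \eqref{eq:lamperti}; see \cite[Proposition 2]{AUB}.

\begin{thm}\label{thm:time}
Let $b=ac\to\infty$. For each $n$ take an integer $r$, times $0=\tau_0\le\dots\le\tau_r$ and positive numbers $R_0,\dots,R_{r-1}$. Set $R_j=0$ for $j\ge r$, and $k(t)=\max\{j\le r:\tau_j\le t\}$. Let $\e$ be an excursion of length $\zeta$, and suppose that
\begin{enumerate}
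\item $r/b\to\zeta$ and $R_{\fl{b\,\cdot}}/a\to\e$ in $\D$;
\item $\max_{k\le r}\big|\sum_{j<k}R_j(\tau_{j+1}-\tau_j)-mk\big|=o(b)$;
\item $\eps(\delta):=\limsup_n c^{-1}\sum_{j<b\zeta/2}(\tau_{j+1}-\tau_j)\one_{\{R_j\le\delta a\}}$ tends to $0$ as $\delta\downarrow0$.
\end{enumerate}
Then $\int_{0+}ds/\e(s)<\infty$. If $(Z,C)$ is the Lamperti pair of $\e$, then $k(c\,\cdot)/b\to C$ uniformly on $\R_+$, $R_{k(c\,\cdot)}/a\to Z$ in $\D$, and $\sup_tR_{k(t)}/a\to\sup\e$.
\end{thm}

The second result will let us pass from pending contacts to ill individuals. Write $\bar F(x)=F((x,\infty))\one_{\{x\ge0\}}$, and define $\bar F_n$ in the same way.

\begin{thm}\label{thm:local}
Assume (A4). Let $\mu_n$ be measures on $\R$ with $\sup_{n,x}\mu_n([x,x+1])<\infty$, and suppose that $\bar F_n*\mu_n$ converges in $L^1_{\mathrm{loc}}(\R)$ to a constant $z$. If $H_n\to H$ in $L^1(\R)$, then
\[
\frac1h\int_x^{x+h}H_n*\mu_n(s)\,ds\longrightarrow\frac zm\int_\R H(s)\,ds\qquad\text{for all }x\in\R .
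\]
This holds for every $h>0$ if $F$ is non-arithmetic, and for $h=1$ if $F$ is arithmetic with span one.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Results from the literature}

A subscript $k$ on $\E$, $\P$, $\Var$ or $\Cov$ denotes conditioning on the $k$th $\sigma$-field of the filtration in use.

\begin{enumerate}
\item[(F1)] \cite[Proposition 3.6.5]{EK} We have $f_n\to f$ in $\D$ if and only if the following hold whenever $t_n\to t$. The distance from $f_n(t_n)$ to $\{f(t),f(t-)\}$ tends to $0$. If $f_n(t_n)\to f(t)$ and $t_n\le s_n\to t$, then $f_n(s_n)\to f(t)$. If $f_n(t_n)\to f(t-)$ and $t_n\ge s_n\to t$, then $f_n(s_n)\to f(t-)$.

\item[(F2)] (Rogozin; see \cite[Theorem 47.1]{Sato}.) If $Y$ is a L\'evy process of unbounded variation, then almost surely $Y(t)/t$ has upper limit $+\infty$ and lower limit $-\infty$ as $t\downarrow0$.

\item[(F3)] (L\'evy \cite{Lev}.) An almost surely convergent sum of independent variables has no atoms if the product of the masses of their largest atoms is zero.

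\item[(F4)] \cite[Theorem VIII.2.29]{JS} Let $Y$ be a L\'evy process in $\R^N$ with bounded jumps and L\'evy measure $\Pi_Y$. For each $n$ let $(U_k)$ be an adapted sequence, bounded uniformly in $n$ and $k$. Suppose that, in probability and locally uniformly in $t$,
\[
\sum_{k\le bt}\E_{k-1}U_k\to t\,\E Y(1),\quad\sum_{k\le bt}\Cov_{k-1}U_k\to t\Cov Y(1),\quad\sum_{k\le bt}\E_{k-1}f(U_k)\to t\!\int\! f\,d\Pi_Y
\]
for each bounded continuous $f$ vanishing near $0$. Then $\sum_{k\le b\,\cdot}U_k\Rightarrow Y$ in the $J_1$ topology.

\item[(F5)] (Rosenthal; see \cite[Theorem 2.12]{HH}.) For a martingale $M$ started at $0$, $\E M_k^4$ is at most a universal constant times $\E\langle M\rangle_k^2+\sum_{j\le k}\E(M_j-M_{j-1})^4$.

\item[(F6)] (Choquet--Deny; see \cite[Sections XI.2 and XI.9]{Fel}.) A bounded uniformly continuous solution of $f=f*F$ is constant if $F$ is non-arithmetic, and has period one if $F$ is arithmetic with span one.

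\item[(F7)] \cite[Corollary 1.5]{Jan} If $\ell\to\infty$ and $\max_id_i=o(\sqrt\ell)$, the configuration model is simple with probability $\exp(-\nu_n/2-\nu_n^2/4)+o(1)$.
\end{enumerate}

\subsection{The limit process and its excursions}

The $i$th term of the series in \eqref{eq:X} is the martingale $\theta_i(V_i\one_{\{E_i\le t\}}-p\theta_i(t\wedge E_i))$ minus the increasing process $p\theta_i^2(t-E_i)^+$. The variance of the first is at most $\theta_i^3t$, and the mean of the second is at most $\theta_i^3t^2$. So the series converges locally uniformly in probability. Also $\sum_i\theta_i^2\one_{\{E_i\le t\}}$ has finite mean. Hence, by (A2),
\begin{equation}\label{eq:left}
\kappa=0\quad\text{implies}\quad\sum_i\theta_i^2\one_{\{E_i>t\}}=\infty\ \text{ a.s., for each }t.
\end{equation}

\begin{lem}\label{lem:X}
Fix $t_0>0$. The following hold almost surely.
\begin{enumerate}
\item[(i)] $\uX(t)\to-\infty$ as $t\to\infty$.
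\item[(ii)] The set $\mathcal Z=\{t:\cR(t)=0\}$ equals $\{t:\cR(t-)=0\}$. It is closed and Lebesgue null.
\item[(iii)] $\uX<0$ on $(0,\infty)$, and $\uX$ is not constant on any open interval that meets $\mathcal Z$.
\item[(iv)] The excursions of $\cR$ have distinct lengths.
\item[(v)] No excursion interval $(g,g')$ contains a jump time $s$ of $X$ with $\int_g^sdu/\cR(u)=t_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (A2) and monotone convergence,
\[
\frac{\E X(t)}t=\lambda-\frac{p\kappa t}2-p\sum_{i:\theta_i>0}\theta_i^2\Big(1-\frac{1-e^{-\theta_it}}{\theta_it}\Big)\to-\infty .
\]
Since $\Var X(t)=O(t)$, we get $X(t)\to-\infty$ in probability.

For the remaining parts we compare $X$ with a L\'evy process, as is done in \cite{AL,BDW}. Extend $E_i$ to a Poisson process $N_i$ of rate $\theta_i$, with i.i.d.\ marks $V_{i,1}=V_i,V_{i,2},\dots$. Use the usual filtration generated by $B$ and these marked processes. Put
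\[
\Gamma(t)=\frac{p\kappa t^2}2+\sum_i\theta_i\sum_{2\le j\le N_i(t)}V_{i,j},\qquad Y=X+\Gamma .
\]
The process $\Gamma$ is nondecreasing and has finite mean. The process $Y$ is a L\'evy process, of unbounded variation by (A2).

(ii) By (F2) and time reversal, $\limsup_{s\downarrow0}(Y(t)-Y(t-s))/s=\infty$ a.s.\ for each $t>0$. The path of $\Gamma$ is differentiable almost everywhere. By Fubini's theorem, almost surely for almost every $t$ there is $s$ with $X(t-s)<X(t)$. So $\mathcal Z$ is null, and so is $\{t:\cR(t-)=0\}$.

A predictable set $\mathcal N$ satisfies $\P(E_i\in\mathcal N)\le\theta_i\E\Leb(\mathcal N)$. Thus $X$ has no jump in a predictable null set, and in particular none in $\{t:\cR(t-)=0\}$. As $X$ has no negative jumps, this set equals $\mathcal Z$. It follows that $\mathcal Z$ is closed.

(iii) For rational $s\ge0$ let $\sigma$ be the first point of $\mathcal Z$ in $[s,\infty)$. This is a finite stopping time, and $X(\sigma+u)-X(\sigma)\le Y(\sigma+u)-Y(\sigma)$. By (F2), $X$ goes below $X(\sigma)=\uX(\sigma)$ immediately after $\sigma$. Every open interval that meets $\mathcal Z$ contains such a $\sigma$, and $s=0$ gives the first claim.

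(iv) Condition on the past at a rational time $s$ with $\cR(s)>0$. If the excursion straddling $s$ has the same length as an earlier one, then $X(t)=\uX(s)$ for some $t>s$ in a countable set determined by the past. So it suffices to show that the conditional law of $X(t)$ has no atoms. This is clear if $\kappa>0$. If $\kappa=0$, then for each $i$ with $E_i>s$ the variable $V_i\one_{\{E_i\le t\}}$ is nonzero with conditional probability $(1-e^{-\theta_i(t-s)})\P(V>0)$. These probabilities tend to zero, and their sum is infinite by \eqref{eq:left}. Now apply (F3).

(v) The process $g(s)=\sup(\mathcal Z\cap[0,s))$ is adapted and left-continuous. So the set of $s$ with $\cR(s-)>0$ and $\int_{g(s)}^sdu/\cR(u)=t_0$ is predictable. It has at most one point in each excursion interval, so it is null and contains no jump time.
\end{proof}

By (i) and (ii), $\cR$ has infinitely many excursions, and each is an excursion in the sense of Section \ref{sec:general}.

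\section{Proofs of the General Convergence Results}\label{sec:proofs}

Suppose that $f_n\to f$ in $\D$, and that finite measures $\pi_n$ on $[0,u]$ converge weakly to $m\Leb$. Then $f_n(s_n)\to f(s)$ whenever $s_n\to s$, for all but countably many $s$. By the extended continuous mapping theorem,
\begin{equation}\label{eq:map}
\int\psi(f_n)\,d\pi_n\to m\int_0^u\psi(f(s))\,ds\qquad\text{for bounded continuous }\psi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Fix $u\in(0,\zeta)$. By hypothesis (2), we may use \eqref{eq:map} with
\[
\pi_n=b^{-1}\sum_{j<\fl{bu}}R_j(\tau_{j+1}-\tau_j)\,\delta_{j/b}
\]
and $\psi(x)=1/(x\vee\delta)$. This gives
\[
\frac1c\sum_{j<\fl{bu}}(\tau_{j+1}-\tau_j)\Big(1\wedge\frac{R_j}{\delta a}\Big)\to m\int_0^u\frac{ds}{\e(s)\vee\delta}.
\]
The left side falls short of $\tau_{\fl{bu}}/c$ only through the terms with $R_j\le\delta a$. For small $\delta$ and large $n$, all these terms have $j<b\zeta/2$, because $\e$ is bounded away from zero on compact subsets of $(0,\zeta)$. Hence, for all $\delta'>0$ and all small $\delta$,
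\[
m\int_0^u\frac{ds}{\e(s)\vee\delta'}\le\liminf_n\frac{\tau_{\fl{bu}}}c\le\limsup_n\frac{\tau_{\fl{bu}}}c\le m\int_0^u\frac{ds}{\e(s)\vee\delta}+\eps(\delta)<\infty .
\]
Let $\delta'\downarrow0$ and then $\delta\downarrow0$. We find that $m\int_0^uds/\e(s)$ is finite and is the limit of $\tau_{\fl{bu}}/c$.

Taking inverses and using $r/b\to\zeta$, we get $k(ct)/b\to C(t)$ for all $t\in[0,\infty]$. The functions are monotone and $C$ is continuous on $[0,\infty]$, so the convergence is uniform.

If $t_n\to t$ then $k(ct_n)/b\to C(t)$, and $k$ preserves order. Moreover $Z(t-)=\e(C(t)-)$, since $C$ is strictly increasing until it reaches $\zeta$ and $\e$ is continuous at $\zeta$. So the conditions in (F1) pass from $R_{\fl{b\,\cdot}}/a\to\e$ to $R_{k(c\,\cdot)}/a\to Z$. This convergence gives $\liminf_n\sup_tR_{k(t)}/a\ge\sup Z=\sup\e$. The matching upper bound follows from hypothesis (1).
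\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By passing to subsequences, we may assume that $\mu_n\to\mu$ vaguely. For a bounded interval $U$, the masses $\mu_n(U-y)$ are uniformly bounded and converge to $\mu(U-y)$ for almost every $y$. Therefore
\begin{equation}\label{eq:conv}
\int_UH_n*\mu_n=\int H_n(y)\mu_n(U-y)\,dy\to\int H(y)\mu(U-y)\,dy=\int_UH*\mu .
\end{equation}
By (A4) and Scheff\'e's lemma, $\bar F_n\to\bar F$ in $L^1$. So \eqref{eq:conv} shows that $\bar F*\mu=z$ almost everywhere.

Let $\varphi$ be smooth with compact support, and put $f=\varphi*\mu$. Then $f$ and $f'$ are bounded and $\bar F*f$ is constant. Differentiating and integrating by parts gives $0=\bar F*f'=f-f*F$. By (F6), $\mu$ is invariant under all translations in the non-arithmetic case, and under integer translations in the other case. For the permitted lengths $h$ of $U$ we therefore have $\mu(U-y)=h\mu([0,1))$ for almost every $y$. Taking $H=\bar F$ in \eqref{eq:conv} gives $\mu([0,1))=z/m$, and the claim follows.
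\end{proof}

\section{The Configuration Model}\label{sec:cm}

Throughout this section (A1)--(A3) are in force. They imply
\[
a\to\infty,\quad c=O(a),\quad d_1=O(a),\quad\sum_id_i^2=O(\ell),\quad\frac1\ell\sum_id_i^3=O(a/c).
\]
We also use the identities $b=ac$, $\ell=ab$ and $\ell c=b^2$. Assumption (A4) is used only in statements about the lengths of delays. The number $T>0$ is fixed, implied constants may depend on it, and we write $Tb$ for $\fl{Tb}$.

\subsection{Construction in order of contact}

We run the outbreaks one after another on a single clock. As in \cite{JLW}, a half-edge is paired only when a contact needs it. A half-edge is \emph{active} if it is unpaired, belongs to a vertex that has been infected, and has a finite delay. Active half-edges are the same as pending contacts.

To \emph{reseed} is to introduce index cases, at the current time, until one of them has an active half-edge. If the susceptible vertices run out first, the construction stops. Round $0$ is a reseeding at time $\tau_0=0$. Round $k\ge1$ is as follows.
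\begin{enumerate}
\item Take the active half-edge with the earliest contact time, breaking ties by a fixed order. Move the clock to that time, $\tau_k$. Pair the half-edge with a uniformly chosen other unpaired half-edge, its \emph{partner}.
\item If the partner belongs to a susceptible vertex, infect that vertex and reveal its history. Otherwise the pairing \emph{fails}.
\item If no half-edge is active, reseed.
\end{enumerate}
An outbreak with at least one contact consists of its index case and the pairings in $(g,r]$, where $g<r$ are consecutive reseeding rounds. It starts at time $\tau_g$.

Let $\cF_k$ be the information revealed by the end of round $k$. Note that $\tau_{k+1}$ is $\cF_k$-measurable. At the end of round $k$, let $\cS_k$ be the set of susceptible vertices and $R_k$ the number of active half-edges. We also use the following notation.
\begin{itemize}
\item $D_k$ is the degree of the vertex infected by pairing $k$, and $\chi_k$ is the number of half-edges which this activates. The sum of $f(\xi)$ over their delays $\xi$ is $\chi_k(f)$. If the pairing fails, then $D_k=1$ and $\chi_k=0$.
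\item $\sigma_i$ is the round whose pairing infects $i$, with $\sigma_i=\infty$ for index cases.
\item $\iota_k$ is the number of half-edges activated by reseeding in round $k$, and $\Sigma_k$ is the sum of $d_i(d_i-1)$ over the index cases of that round.
\item $\Omega_k$ is the number of rounds up to $k$ in which the partner was active.
\end{itemize}
Until the construction stops,
\begin{equation}\label{eq:R}
R_k=S_k-\Omega_k+L_k,\qquad\text{where}\quad S_k=\sum_{j=1}^k(\chi_j-1),\quad L_k=\sum_{j=0}^k\iota_j .
\end{equation}
If it stops early, we add dummy failed rounds of zero duration, so that $\cS_k$, $D_k$ and $\chi_k$ are defined for all $k<\ell/2$.

Put
\[
h_k=\ell-2k-1,\qquad\nu(k)=\frac1{h_k}\sum_{i\in\cS_k}d_i(d_i-1),\qquad\gamma_k=1-p_n\nu(k).
\]
Pairing $k$ infects $i\in\cS_{k-1}$ with conditional probability $d_i/h_{k-1}$, and then $\chi_k$ is binomial with parameters $d_i-1$ and a fresh copy of $V^{(n)}$. With $q_n=\E (V^{(n)})^2$ and $F_n(f)=\int f\,dF_n$, it follows that $\E_{k-1}(D_k-1)=\nu(k-1)$ and
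\begin{equation}\label{eq:mom}
\E_{k-1}\chi_k(f)=(1-\gamma_{k-1})F_n(f),\qquad\E_{k-1}[\chi_k(\chi_k-1)]=q_n\E_{k-1}[(D_k-1)(D_k-2)].
\end{equation}
If $d_i\ge2$, then $\P(i\in\cS_k)\le\prod_{j\le k}(1-2/h_{j-1})=h_k/h_0$. Hence, for all $k<\ell/2$,
\begin{equation}\label{eq:second}
\P(\sigma_i=k)\le d_i/h_0\quad(d_i\ge2),\qquad\E(D_k-1)^2=O(a/c).
\end{equation}
Finally, $h_k\nu(k)=(h_k+2)\nu(k-1)-D_k(D_k-1)-\Sigma_k$. Since $D(D-1)=(D-1)(D-2)+2(D-1)$, summing gives the exact decomposition
\begin{equation}\label{eq:gamma}
\gamma_k=\gamma_*+J_k+M_k,
\end{equation}
where $\gamma_*=1-p_n\nu_n\ell/h_0$ and
\[
J_k=\frac{p_n\Sigma_0}{h_0}+p_n\sum_{j=1}^k\frac{(D_j-1)(D_j-2)+\Sigma_j}{h_j},\qquad M_k=2p_n\sum_{j=1}^k\frac{D_j-1-\nu(j-1)}{h_j}.
\]
Here $c\gamma_*\to-\lambda$, the process $J$ is nondecreasing, and $M$ is a martingale. By \eqref{eq:second},
\begin{equation}\label{eq:M}
\E M_k^2=O(a/c)\sum_{j\le k}h_j^{-2}.
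\end{equation}

\begin{lem}\label{lem:apriori}
With probability tending to one, the construction does not stop by round $Tb$. In rounds $k\le Tb$ the following hold.
\begin{enumerate}
\item[(a)] $\max_k|\gamma_k|=\OP(1/c)$, $\max_k|M_k|=\oP(1/c)$, $\max_kR_k=\OP(a)$ and $\Omega_{Tb}=\OP(1)$. For each bounded measurable $f$,
\begin{equation}\label{eq:lln}
\max_k\Big|\sum_{j\le k}\chi_j(f)-kF_n(f)\Big|=\OP(a).
\end{equation}
\item[(b)] There are $\OP(a)$ index cases. Their squared degrees sum to $\oP(a^2)$, so $\max_k\iota_k=\oP(a)$. Under (A4), their finite delays sum to $\OP(a)$.
\item[(c)] The degrees of all infected vertices sum to $\oP(\ell)$, and their squares sum to $\OP(a^2)$. There are $\oP(b)$ failed pairings.
\end{enumerate}
\end{lem}

\begin{proof}
By Cauchy--Schwarz, any $O(b)$ vertices have total degree $O(\sqrt{b\ell})=o(\ell)$. So, while $O(b)$ vertices have been infected, a new index case equals $i$ with conditional probability at most $2d_i/\ell$. Its squared degree then has conditional mean $O(a/c)$, and under (A4) the sum of its finite delays has conditional mean $O(1)$. Each index case ends the reseeding with conditional probability at least $p_n$. Markov's inequality gives the following, for $1\le x_n=O(b)$.
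\begin{quote}
$(*)$ If there are $\OP(x_n)$ reseeding rounds, then there are $\OP(x_n)$ index cases, their squared degrees sum to $\OP(x_na/c)$, and under (A4) their finite delays sum to $\OP(x_n)$.
\end{quote}

First use $(*)$ with $x_n=b$. There are $\OP(b)$ infected vertices, of total degree $\oP(\ell)$. So the construction does not stop, and the conditional probabilities of failure are uniformly $\oP(1)$. By \eqref{eq:second}, $\E\sum_{k\le Tb}D_k^2=O(a^2)$. This proves (c), and shows that $cJ_{Tb}=\OP(1)$.

By \eqref{eq:M}, $\E M_{Tb}^2=O(a^{-2}c^{-2})$. Doob's inequality and \eqref{eq:gamma} give the bounds on $M$ and $\gamma$. In \eqref{eq:lln}, the martingale part has variance $O(a^2)$ by \eqref{eq:second}, and the drift is $\OP(b/c)=\OP(a)$ by \eqref{eq:mom}. In particular $\max_k|S_k|=\OP(a)$.

By looking back to the last reseeding, we see that $R_k\le d_1+2\max_j|S_j|=\OP(a)$. The compensator of $\Omega_{Tb}$ is at most $\sum_kR_{k-1}/h_{k-1}=\OP(1)$. This proves (a). Now \eqref{eq:R} gives $L_{Tb}=\OP(a)$. Each reseeding adds at least one to $L$, so $(*)$ with $x_n=a$ proves (b).
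\end{proof}

\subsection{Convergence of the walk}

Choose integers $K_n\to\infty$ so slowly that $K_n=o(c)$ and $\sum_{i\le K_n}|d_i^3/a^3-\theta_i^3|\to0$. Call $i$ \emph{light} if $i>K_n$. Light vertices have degree at most $d_{K_n+1}=o(a)$, and $a^{-3}\sum_{i>K_n}(d_i)_3\to\kappa$. By Lemma \ref{lem:apriori}(c), the cubed degrees of the light vertices infected by round $Tb$ sum to $\oP(a^3)$. Hence
\begin{equation}\label{eq:light}
a^{-3}\sum_{i\in\cS_k,\ i>K_n}(d_i)_3\to\kappa\quad\text{in probability, uniformly in }k\le Tb .
\end{equation}

\begin{prop}\label{prop:walk}
Jointly, with the processes in $\D$,
\[
a^{-1}\big(S_{\fl{b\,\cdot}},\,L_{\fl{b\,\cdot}},\,R_{\fl{b\,\cdot}}\big)\Rightarrow(X,-\uX,\cR),\qquad(\sigma_i/b)_{i\geq 1}\Rightarrow(E_i)_{i\geq 1},
\]
and $cJ_{Tb}\Rightarrow p\kappa T+p\sum_i\theta_i^2\one_{\{E_i\le T\}}$.
\end{prop}

\begin{proof}
Fix $K$. Write
\begin{equation}\label{eq:doob}
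\frac{S_k}a=\frac1a\sum_{j\le k}(\chi_j-\E_{j-1}\chi_j)-\frac1b\sum_{j<k}c\gamma_j .
\end{equation}
By Lemma \ref{lem:apriori}, $c\gamma_j=-\lambda+cJ_j+\oP(1)$ uniformly in $j\le Tb$, and index cases contribute $\oP(1)$ to $cJ$. We split the martingale in \eqref{eq:doob}, and the rest of $cJ$, according to the vertex infected.

\emph{Light vertices.} Let $\chi_k'$ equal $\chi_k$ if pairing $k$ infects a light vertex, and $0$ otherwise. Put $y_k=\E_{k-1}\chi_k'$ and $U_k^0=(\chi_k'-y_k)/a$. Then $|U^0_k|\le d_{K_n+1}/a\to0$, and $|1-y_k|\le|\gamma_{k-1}|+O(K_n/c)$. Since $b=O(a^2)$, \eqref{eq:light} gives
\[
\sum_{k\le bt}\Var_{k-1}U_k^0=\frac1{a^2}\sum_{k\le bt}\Big(\frac{q_n}{h_{k-1}}\sum_{i\in\cS_{k-1},\,i>K_n}(d_i)_3+y_k(1-y_k)\Big)\to q\kappa t .
\]
The light part of $cJ_{\fl{bt}}$ has increments that are uniformly $o(1)$, and its compensator tends to $p\kappa t$ by \eqref{eq:light}. So it converges to $p\kappa t$ in probability, locally uniformly.

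\emph{Vertices $i\le K$.} If $i\in\cS_{k-1}$, let $U_k^i=(1+\chi_k/a)\one_{\{\sigma_i=k\}}$. Otherwise draw $U_k^i$ from the same conditional law, using extra independent randomness. In both cases $U_k^i$ is nonzero with conditional probability $d_i/h_{k-1}=(\theta_i+o(1))/b$, and its law when nonzero converges to that of $1+\theta_iV$. Two of $U_k^1,\dots,U_k^K$ are nonzero with conditional probability $O(b^{-2})$, and $\Cov_{k-1}(U_k^0,U_k^i)=o(1/b)$.

So (F4) applies to $(U_k^0,\dots,U_k^K)$. The limit has independent coordinates: $\sqrt{q\kappa}B$, and compound Poisson processes with rates $\theta_i$ and jumps distributed as $1+\theta_iV$. By Lemma \ref{lem:apriori}(b), with probability tending to one no $i\le K$ with $\theta_i>0$ is an index case by round $Tb$. Reading off the first jumps, we get $\sigma_i/b\Rightarrow E_i$, and $\chi_{\sigma_i}/a\Rightarrow\theta_iV_i$ when $\theta_i>0$, jointly with the light part. In the limit, vertex $i$ therefore contributes $\theta_iV_i\one_{\{E_i\le t\}}-p\theta_i^2(t\wedge E_i)$ to the martingale, and $p\theta_i^2\one_{\{E_i\le t\}}$ to $cJ$.

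\emph{Vertices $K<i\le K_n$.} By \eqref{eq:second}, at round $Tb$ the second moment of their martingale and their mean contribution to $cJ$ are both $O(\sum_{i>K}\theta_i^3)+o(1)$.

Insert the first two groups in \eqref{eq:doob}. Since $(t\wedge E_i)+(t-E_i)^+=t$, the limit is \eqref{eq:X} with the series cut at $K$. The third group is uniformly negligible as $K\to\infty$. This proves the claims for $S$, $\sigma_i$ and $J$.

Finally, $R_j\ge0$ for all $j$, and $R_j=\iota_j$ in reseeding rounds. So \eqref{eq:R} gives
\[
0\le L_k+\min_{j\le k}(S_j-\Omega_j)\le\max_{j\le k}\iota_j .
\]
The claims for $L$ and $R$ follow from Lemma \ref{lem:apriori} and the continuity of $\uX$.
\end{proof}

\subsection{Late outbreaks are small}

Let $b\,\Xi_n(T)$ be the largest number of pairings in an outbreak $(g,r]$ with $g\ge Tb$.

\begin{lem}\label{lem:late}
For every $\eps>0$, $\lim_{T\to\infty}\limsup_n\P(\Xi_n(T)>3\eps)=0$.
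\end{lem}

\begin{proof}
In this proof, implied constants do not depend on $T$. Let $k_*$ be the largest $k$ with $h_k\ge\eps b$. For large $n$, at most $\eps b$ pairings take place after round $k_*$. By \eqref{eq:M}, $\E M_{k_*}^2=O(1/(\eps c^2))$.

Take $\Lambda>4|\lambda|+\sup_n(d_1/a)^2$. Let $\varrho$ be the first $k\ge Tb$ at which $k=k_*$, or $cJ_k<\Lambda$, or $c|\gamma_*+M_k|>\Lambda/2$. By Doob's inequality and the monotonicity of $J$,
\begin{equation}\label{eq:rho}
\P(\varrho<k_*)\le\P(cJ_{Tb}<\Lambda)+O(1/(\eps\Lambda^2)).
\end{equation}
For $Tb\le k<\varrho$ we have $J_k\ge\Lambda/c$, and $J_k/2\le\gamma_k\le2J_k$ by \eqref{eq:gamma}.

Consider the martingale
\[
W_k=\sum_{Tb<j\le k\wedge\varrho}\frac{\chi_j-1+\gamma_{j-1}}{J_{j-1}} .
\]
Put $x_j=p_n(D_j-1)(D_j-2)/\ell$. By \eqref{eq:mom}, $\Var_{j-1}\chi_j\le(\ell/p_n)\E_{j-1}x_j+\gamma_{j-1}$. For $Tb<j\le\varrho$ we have $x_j\le J_j-J_{j-1}$ and $x_j\le d_1^2/\ell\le\Lambda/c\le J_{j-1}$. Therefore
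\[
\frac{x_j}{J_{j-1}^2}\le\frac{2x_j}{J_{j-1}(J_{j-1}+x_j)}\le\frac2{J_{j-1}}-\frac2{J_j},\qquad\frac{\gamma_{j-1}}{J_{j-1}^2}\le\frac{2c}\Lambda .
\]
The first bound telescopes, and there are at most $\ell/2$ rounds. Hence
\begin{equation}\label{eq:W}
\E\max_kW_k^2=O(\ell c/\Lambda)=O(b^2/\Lambda).
\end{equation}

Suppose that $\varrho=k_*$. Let $(g,r]$ be an outbreak with $Tb\le g<k_*$, and put $r'=r\wedge k_*$. For $g\le k\le r'$ we have $S_k-S_g\ge-\iota_g\ge-d_1$. The weights $1/J_{j-1}$ are nonincreasing, so summation by parts gives
\[
-\frac{d_1c}\Lambda\le\sum_{g<j\le r'}\frac{\chi_j-1}{J_{j-1}}\le W_{r'}-W_g-\frac{r'-g}2 .
\]
Thus $b\,\Xi_n(T)\le\eps b+4\max_k|W_k|+2d_1c/\Lambda$, where $d_1c=O(b)$.

By Proposition \ref{prop:walk} and (A2), $\limsup_n\P(cJ_{Tb}<\Lambda)\to0$ as $T\to\infty$. To finish, use \eqref{eq:rho} and \eqref{eq:W}, and let $n$, then $T$, then $\Lambda$ tend to infinity.
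\end{proof}

\subsection{From contacts to real time}

From now on we assume (A4) unless we say otherwise.

\begin{lem}\label{lem:little}
$\max_{k\le Tb}\big|\sum_{j<k}R_j(\tau_{j+1}-\tau_j)-mk\big|=\oP(b)$.
\end{lem}

\begin{proof}
The sum is the total time for which half-edges have been active up to time $\tau_k$. A half-edge contributes at most its delay. It contributes all of it, unless it is still active after round $k$ or was chosen as a partner. Let $f_y(x)=x\wedge y$. For $0\le g\le k\le Tb$, Lemma \ref{lem:apriori}(a) gives, uniformly,
\begin{equation}\label{eq:lower}
\sum_{g\le j<k}R_j(\tau_{j+1}-\tau_j)\ge\sum_{g<j\le k}\chi_j(f_y)-y(R_k+\Omega_k)=(k-g)F_n(f_y)-\OP(a).
\end{equation}
In the other direction, by \eqref{eq:lln} and Lemma \ref{lem:apriori}(b),
\[
\sum_{j<k}R_j(\tau_{j+1}-\tau_j)\le kF_n(f_y)+\sum_{j\le Tb}\chi_j\big((\cdot-y)^+\big)+\OP(a).
\]
The middle term has mean $O(b)\int(x-y)^+F_n(dx)$. By (A4), the laws $F_n$ are uniformly integrable. Let $n\to\infty$ and then $y\to\infty$.
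\end{proof}

For $x>0$, call round $k$ \emph{$x$-rising} if there is $k'\in(k,Tb]$ such that $R_{k'}\ge xa$ and no round in $(k,k']$ is a reseeding round. Put
\[
\Theta_n(T,x,\delta)=\frac1c\sum_{k<Tb}(\tau_{k+1}-\tau_k)\one\{R_k\le\delta a,\ k\text{ is $x$-rising}\}.
\]
This is the rescaled time spent at low levels by outbreaks that are going to become large.

\begin{lem}\label{lem:entrance}
For all $x,\eps>0$, $\lim_{\delta\downarrow0}\limsup_n\P(\Theta_n(T,x,\delta)>\eps)=0$.
\end{lem}

\begin{proof}
Fix $\eps'>0$. We first find $\beta>0$ such that, for all large $n$, with probability at least $1-\eps'$,
\begin{equation}\label{eq:sub}
\E_k\exp\big(-\beta(\chi_{k+1}-1)/a\big)\ge1\qquad\text{for all }k<Tb .
\end{equation}
Let $\phi(u)=e^{-u}-1+u\ge0$. The inequality in \eqref{eq:sub} is equivalent to
\[
c\gamma_k+\frac b\beta\,\E_k\phi\big(\beta(\chi_{k+1}-1)/a\big)\ge0 .
\]
Near zero $\phi(u)\ge u^2/3$, and $(j-1)^2\ge j(j-1)/2$ for integers $j\ge0$. Keep only the contributions of the light vertices and of the vertices $i\le K$. By \eqref{eq:light}, for fixed $\beta$ and $K$ the second term is at least
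\[
\frac{\beta q\kappa}6+\sum_{i\le K}\theta_i\one_{\{i\in\cS_{Tb}\}}\frac{\E\phi(\beta\theta_iV)}\beta-\oP(1),
\]
uniformly in $k<Tb$. Recall that $c\max_k|\gamma_k|$ is tight. If $\kappa>0$, any large $\beta$ will do. If $\kappa=0$, note that the indicators with $\theta_i>0$ converge jointly in law to $\one_{\{E_i>T\}}$, and that $\E\phi(\beta\theta_iV)/\beta\to p\theta_i$ as $\beta\to\infty$. By \eqref{eq:left}, we can choose $K$ and then $\beta$.

Let $\varrho$ be the first $k$ at which the inequality in \eqref{eq:sub} fails or $k=Tb$. Let $G_k$ be the event that $k$ is $x$-rising with some $k'\le\varrho$. On $\{k<\varrho\}$, consider $\tilde R_j=R_k+S_j-S_k$ for $j\ge k$. It falls by at most one in each round, and it dominates $R_j$ before the next reseeding round. The process $1-\exp(-\beta\tilde R_j/a)$, stopped at $\varrho$ and at its first zero, is a nonnegative supermartingale. On $G_k$ it reaches $1-e^{-\beta x}$. Hence
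\begin{equation}\label{eq:hit}
\P_k(G_k)\le\beta'R_k/a,\qquad\text{where }\beta'=\beta/(1-e^{-\beta x}).
\end{equation}

Put $u_k=b^{-1}R_k(\tau_{k+1}-\tau_k)\one_{\{R_k\le\delta a\}}$, which is $\cF_k$-measurable. For $y>0$, \eqref{eq:hit} gives
\[
\E\Big[\frac1c\sum_{k<Tb}(\tau_{k+1}-\tau_k)\one_{\{R_k\le\delta a\}}\one_{G_k}\one_{\{u_0+\dots+u_k\le y\}}\Big]\le\beta'\,\E\sum_{k<Tb}u_k\one_{\{u_0+\dots+u_k\le y\}}\le\beta'y .
\]
So, for large $n$,
\[
\P(\Theta_n(T,x,\delta)>\eps)\le\eps'+\frac{\beta'y}\eps+\P\Big(\sum_{k<Tb}u_k>y\Big).
\]
Use Proposition \ref{prop:walk}, Lemma \ref{lem:little} and \eqref{eq:map}, with $\one_{[0,\delta]}\le\psi\le\one_{[0,2\delta]}$ on $\R_+$. They show that the upper limit of the last probability is at most
\[
\P\big(m\Leb\{t\le T:\cR(t)\le2\delta\}\ge y\big).
\]
This tends to zero with $\delta$, by Lemma \ref{lem:X}(ii). Now let $y\downarrow0$, and then $\eps'\downarrow0$.
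\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\emph{Step 1: a coupling.} It suffices to prove convergence along a subsequence of any given subsequence. Consider the following countable family, for integer $T$ and positive rational $x,\delta$: the processes in Proposition \ref{prop:walk}, the normalized quantities bounded in Lemmas \ref{lem:apriori} and \ref{lem:little} other than \eqref{eq:lln}, and the variables $\Xi_n(T)$ and $\Theta_n(T,x,\delta)$, viewed in $[0,\infty]$. The family is tight. By Skorohod's representation theorem, along a further subsequence we can couple the epidemics so that all its members converge almost surely.

The limits $\Xi(T)$ and $\Theta(T,x,\delta)$ are monotone in $T$ and in $\delta$ respectively. So Lemmas \ref{lem:late} and \ref{lem:entrance} give, almost surely,
\begin{equation}\label{eq:as}
\lim_{T\to\infty}\Xi(T)=0,\qquad\lim_{\delta\downarrow0}\Theta(T,x,\delta)=0 .
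\end{equation}
Steps 2 and 3 are pathwise.

\emph{Step 2: matching outbreaks with excursions.} Let $(g,g+\zeta)$ be an excursion interval of $\cR$. On its compact subintervals $\cR$ is bounded away from zero, whereas $R_k=\iota_k=o(a)$ in reseeding rounds. So, for large $n$, such a subinterval contains no point $k/b$ with $k$ a reseeding round. Every neighborhood of $g$ or of $g+\zeta$ does contain one, by Lemma \ref{lem:X}(iii), because $L$ increases only in reseeding rounds. Hence there are outbreaks $(g_n,r_n]$ with $g_n/b\to g$ and $r_n/b\to g+\zeta$. We say that they are matched with the excursion. Their sizes are $\zeta b+o(b)$, by Lemma \ref{lem:apriori}(c).

In particular, excursions that start after time $T$ have length at most $\Xi(T)$. By \eqref{eq:as} and Lemma \ref{lem:X}(iv), the excursions can be listed by strictly decreasing length.

Conversely, take outbreaks $(g_n,r_n]$ of size at least $\eps b$, along any subsequence. By \eqref{eq:as}, $g_n/b$ is bounded, and we may assume that it converges to some $u$. Then $\uX$ is constant on $(u,u+\eps)$. By Lemma \ref{lem:X}(iii), this interval lies in an excursion interval. Different outbreaks occupy disjoint rounds, so ours are eventually those matched with that excursion. It follows that, for each $i$ and all large $n$, $O_{n,i}$ is matched with $\e_i$. In particular $\#O_{n,i}/b\to\zeta_i$.

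\emph{Step 3: the time change.} Let $(g_n,r_n]$ be the rounds of $O_{n,i}$, and let $T$ be an integer beyond the end of the excursion interval of $\e_i$. We apply Theorem \ref{thm:time} to the times $\tau_{g_n+j}-\tau_{g_n}$ and the numbers $R_{g_n+j}\one_{\{g_n+j<r_n\}}$.

Hypothesis (1) holds because $\cR$ is continuous and zero at both ends of the excursion interval. Hypothesis (2) is Lemma \ref{lem:little}. For (3), choose a continuity point $u\in(\zeta_i/2,\zeta_i)$ of $\e_i$ and a rational $x\in(0,\e_i(u))$. For large $n$, every round in $[g_n,g_n+b\zeta_i/2)$ is $x$-rising. So $\eps(\delta)\le\Theta(T,x,\delta)$ for rational $\delta$, and \eqref{eq:as} applies.

In the notation of Theorem \ref{thm:time}, $A_{n,i}(t)=R_{k(t)}$, and $C_{n,i}(t)=k(t)+o(b)$ uniformly in $t$. This proves Theorem \ref{thm:main} for the configuration model.

\emph{Step 4: simple graphs.} Let $\mathcal E$ be the event that the graph is simple. Given $\mathcal E$, the graph is uniform. Since $d_1=O(a)=o(\sqrt\ell)$ and $\nu_n\to1/p$, (F7) gives $\P(\mathcal E)\to\pi:=\exp(-1/(2p)-1/(4p^2))$.

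Given $\cF_{Tb}$, the unpaired half-edges form a configuration model with degrees $d_i'\le d_i$. Let $\mathcal E'\supset\mathcal E$ be the event that this smaller graph is simple. The sum $\sum_id_i'(d_i'-1)$ lies between $h_{Tb}\nu(Tb)$ and $\ell\nu_n$, so it equals $\ell/p+\oP(\ell)$. By (F7), $\P(\mathcal E'\mid\cF_{Tb})\to\pi$ in probability. Hence $\P(\mathcal E'\setminus\mathcal E)\to0$, and $\P(\mathcal E\mid\cF_{Tb})\to\pi$ in $L^1$.

This holds for every $T$, so the limits in Proposition \ref{prop:walk} are unchanged by conditioning on $\mathcal E$. All our other estimates say that certain probabilities are small, and they survive the conditioning because $\pi>0$. So Steps 1--3 apply to the simple graph. \qed

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
Step 2 above does not use (A4). So $\#O_{n,i}/b\Rightarrow\zeta_i$, and for large $T$ the outbreak $O_{n,i}$ ends by round $Tb$ with probability close to one. The bound \eqref{eq:lower} does not use (A4) either, and its left side is at most $(\tau_k-\tau_g)\max_{j\le Tb}R_j$. On the event that $O_{n,i}$ ends by round $Tb$, we get
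\[
\frac{C_{n,i}(ct)}b\le\frac{t\max_{j\le Tb}R_j}{a\,F_n(f_y)}+\oP(1).
\]
Now $\max_jR_j/a$ is tight, and $\lim_nF_n(f_y)\to\infty$ as $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
The point process of the values $d_i/a$ converges on $(0,\infty]$ to a Poisson process with intensity $\Pi$. Also $a=n^{1/(\alpha+1)+o(1)}$, so $c\to\infty$, $n=o(a^3)$ and $\sqrt n=o(a^2)$. By criticality,
\[
c\,(p\nu_n-1)=pa^{-2}\sum_i(d_i^2-\E d^2)+\oP(1).
\]
By Karamata's theorem, $na^{-j}\E[d^j;d\le\eps a]\to\int_0^\eps x^j\,\Pi(dx)$ for $j=3,4$, and $na^{-2}\E[d^2;d>\eps a]\to\int_\eps^\infty x^2\,\Pi(dx)$. The first two limits vanish as $\eps\downarrow0$. They bound the mean contribution of the degrees below $\eps a$ to $a^{-3}\sum_id_i^3$, and the variance of their contribution to the centered sum above.

Therefore the ranked values $d_i/a$, the sum $a^{-3}\sum_id_i^3$ and $c(p\nu_n-1)$ converge jointly in law to $(\theta_i)$, $\sum_i\theta_i^3$ and $\lambda$, while $a^{-3}\sum_id_i^2\to0$. The parity correction changes none of these limits. Since $\alpha>1$, we have $\sum_i\theta_i^2=\infty$ a.s. In a Skorohod coupling, (A1)--(A4) thus hold almost surely with $\kappa=0$. We apply the theorems conditionally on the degrees.

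If $Q^{(n)}=\delta_1$, every unpaired half-edge of an infected vertex is active, so every failed pairing is counted by $\Omega$. For an outbreak that ends by round $Tb$, the number infected on day $h\ge1$ therefore differs from $A_{n,i}(h-1)$ by at most $2\Omega_{Tb}=\OP(1)$. The shift by one day does not affect the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prev}}

Let $\eta_k$ now denote the illness duration of the vertex infected by pairing $k$. If the pairing fails, let $\eta_k$ be an independent copy of $\eta^{(n)}$. Then the $\eta_k$ are i.i.d. Put $\delta_n=c^{-1/10}$, and call pairing $k$ \emph{big} if $D_k>\delta_na$. With $k$ ranging over $1,\dots,Tb$, define $\mu_n=a^{-1}\sum_k\delta_{\tau_k}$ and, for $s,y\in\R$,
\[
A^\circ(s)=\sum_{k\text{ not big}}\one_{\{\tau_k\le s\}}\,\chi_k\big(\one_{(s-\tau_k,\infty)}\big),\qquad I^y(s)=\sum_{k\text{ not failed}}\one_{\{\tau_k\le s<\tau_k+\eta_k+y\}} .
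\]
Let $G_n^y(x)=\P(\eta^{(n)}+y>x)\one_{\{x\ge0\}}$, and write $\|f\|=\sup_x\int_x^{x+1}|f|$.

\begin{lem}\label{lem:local}
Under the assumptions of Theorem \ref{thm:prev}, the following hold in rounds $k\le Tb$.
\begin{enumerate}
\item[(a)] $\sup_x\mu_n([x,x+1])=\OP(1)$.
\item[(b)] $\|a^{-1}A^\circ-\bar F_n*\mu_n\|\to0$ and $\|a^{-1}I^y-G_n^y*\mu_n\|\to0$ in probability, for each $y$.
\item[(c)] With probability tending to one, no two big pairings are within $a\sqrt c$ rounds of each other. Big pairings activate $\oP(a)$ half-edges with delay greater than $c^{1/4}$.
\item[(d)] The illness durations of all vertices infected by round $k$ sum to $k\,\E\eta+\oP(b)$, uniformly in $k$, and those of the index cases sum to $\oP(b)$. For each $\eps>0$, $\#\{k:\eta_k>\eps c\}=\oP(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $h>0$ with $F_n((0,h])\le1/2$ for all large $n$. Suppose that the pairings in the time interval $(s,s+h]$ are those in $(j,k]$. Each is initiated by a half-edge which was active at time $s$, or belongs to an index case, or was activated by one of these pairings with delay at most $h$. By \eqref{eq:lln},
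\[
k-j\le\max_{i\le Tb}R_i+L_{Tb}+(k-j)/2+\OP(a),
\]
uniformly in $s$. So $k-j=\OP(a)$ uniformly.

(c) For $k\le Tb$ we have $\E_{k-1}D_k^2=O(a/c)$. Hence
\begin{equation}\label{eq:big}
\P_{k-1}(k\text{ is big})=O(1/(\delta_n^2b)),\qquad\E_{k-1}[D_k;\,k\text{ is big}]=O(1/(\delta_nc)).
\end{equation}
The expected number of close pairs is $O(b\cdot a\sqrt c\cdot\delta_n^{-4}b^{-2})=O(c^{-1/10})$. The expected number of half-edges in question is $O(b\,\delta_n^{-1}c^{-1}\bar F_n(c^{1/4}))=O(ac^{-3/20})$.

(b) Both $A^\circ(s)$ and $I^y(s)$ have the form $\sum_k\Phi_k(s)$, with $\Phi_k(s)$ adapted and $0\le\Phi_k\le\delta_na$. Let $H_n$ be $\bar F_n$ in the first case and $G_n^y$ in the second. Since $\tau_k$ is $\cF_{k-1}$-measurable,
\[
\E_{k-1}\Phi_k(s)=\pi_kH_n(s-\tau_k),\qquad\E_{k-1}\Phi_k(s)^2=O(a/c)\,H_n(s-\tau_k).
\]
For $A^\circ$, the second bound uses $\Phi_k^2\le(D_k-1)\Phi_k$, and $\pi_k=1-\gamma_{k-1}-O(1/(\delta_nc))$ by \eqref{eq:big}. For $I^y$, the second bound uses $c=O(a)$, and $\pi_k$ is the conditional probability that pairing $k$ does not fail. In both cases $\max_k|\pi_k-1|\to0$ in probability.

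Fix $K$. Discard all $k$ from the first one for which some closed unit interval contains more than $Ka$ of $\tau_1,\dots,\tau_k$. This rule is predictable. By (a), if $K$ is large then nothing is discarded, with probability close to one. The function $H_n$ is at most one, is nonincreasing on $\R_+$, and has bounded integral. So the retained terms satisfy $\sum_kH_n(s-\tau_k)=O(Ka)$ for all $s$.

Let $N(s)=\sum_k(\Phi_k(s)-\pi_kH_n(s-\tau_k))$, summed over the retained $k$. For each $s$ this is the final value of a martingale. Its predictable quadratic variation satisfies
\[
\langle N(s)\rangle=O(Ka^2/c),\qquad\int_\R\langle N(s)\rangle\,ds=O(ba/c)=O(a^2).
\]
By (F5),
\[
\E\int_\R N(s)^4\,ds=O\big(Ka^2/c+\delta_n^2a^2\big)\,\E\int_\R\langle N(s)\rangle\,ds=o(a^4).
\]
By H\"older's inequality, $\|N\|=\oP(a)$. Replacing each $\pi_k$ by $1$ changes $N(s)$ by $\oP(a)$, uniformly in $s$.

(d) The $\eta_k$ are i.i.d., and uniformly integrable in $n$. By the weak law and monotonicity, $\sum_{j\le k}\eta_j=k\,\E\eta+\oP(b)$ uniformly. There are $\oP(b)$ failed pairings and index cases, and each has a duration with bounded conditional mean. Finally, $b\,\P(\eta^{(n)}>\eps c)=o(b/c)=o(a)$ by uniform integrability.
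\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prev}]
Add the normalized quantities in Lemma \ref{lem:local}, for integer $T$ and rational $y,\eps$, to the family in Step 1 of Section \ref{sec:main}. By Step 4, this can also be done for the simple graph. We argue pathwise. Let $(g_n,r_n]$ be the rounds of $O_{n,i}$, let $g=\lim g_n/b$, and take an integer $T>g+\zeta_i$. By Lemma \ref{lem:X}(iii), $g>0$.

Set $Z_i(\infty)=0$ and $C_i(\infty)=\zeta_i$. We claim that
\begin{equation}\label{eq:claim}
a^{-1}I_{n,i}(ct_n)\to\frac{\E\eta}m\,Z_i(t)\quad\text{if }t_n\to t\in[0,\infty]\text{ and $Z_i$ is continuous at $t$.}
\end{equation}
Put $z=Z_i(t)$ and $u=g+C_i(t)\in(0,T)$. Then $X$ and $\cR$ are continuous at $u$, and $\cR(u)=z$. Let $s_n=(\tau_{g_n}+ct_n)\wedge\tau_{r_n}$, rounded down to an integer in the arithmetic case. Let $j(s)=a\mu_n((-\infty,s])$. By Theorem \ref{thm:time}, $j(s_n)/b\to u$. By Lemma \ref{lem:local}(a), $j(s_n+x)/b\to u$ uniformly in $|x|\le2c^{1/4}$. In particular, $R_{j(s_n+x)}/a\to z$ locally uniformly in $x$.

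For $s=s_n+x$, the difference between $R_{j(s)}$ and $A^\circ(s)$ has four sources:
\begin{itemize}
\item half-edges of the current index case;
\item half-edges that were chosen as partners while active;
\item half-edges from big pairings with delay greater than $c^{1/4}$;
\item half-edges from big pairings $k$ with $\tau_k\in[s-c^{1/4},s]$.
\end{itemize}
The first three contribute $o(a)$, by Lemmas \ref{lem:apriori} and \ref{lem:local}(c). By Lemma \ref{lem:local}(a) and (c), there is at most one pairing $k$ of the fourth kind. It has $k/b\to u$, so $\chi_k=o(a)$ by the continuity of $X$ at $u$. Hence $A^\circ(s_n+\cdot)/a\to z$ locally uniformly. By Lemma \ref{lem:local}(b), Theorem \ref{thm:local} applies to the measures $\mu_n(s_n+\cdot)$.

By Scheff\'e's lemma, $G_n^y$ converges in $L^1$ to a function with integral $\E(\eta+y)^+$. So, for rational $y$ and the permitted $h$,
\begin{equation}\label{eq:avg}
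\frac1{ah}\int_x^{x+h}I^y(s_n+s)\,ds\to\frac zm\,\E(\eta+y)^+ .
\end{equation}
In the arithmetic case, $I^0$ is constant on $[s_n,s_n+1)$. In the non-arithmetic case we use
\[
I^{-h}(s_n-s)\le I^0(s_n)\le I^h(s_n+s),\qquad0\le s\le h,
\]
average over $s$, and let $h\downarrow0$ through the rationals. In both cases \eqref{eq:avg} gives $I^0(s_n)/a\to z\,\E\eta/m$.

Now $I_{n,i}(ct_n)\le I^0(s_n)+1$, because $I_{n,i}$ cannot increase after the last contact of the outbreak. This proves \eqref{eq:claim} if $z=0$. If $z>0$, then $0<t<\infty$ and $s_n<\tau_{r_n}$ for large $n$. A vertex counted by $I^0(s_n)$ but not by $I_{n,i}(ct_n)$ was then infected by time $\tau_{g_n}$, so its illness lasts longer than $ct/2$. By Lemma \ref{lem:local}(d) there are $o(a)$ such vertices. This completes the proof of \eqref{eq:claim}.

By Lemma \ref{lem:X}(v), $Z_i$ is almost surely continuous at each fixed time. So \eqref{eq:claim} gives convergence of the finite-dimensional distributions. It also gives convergence for almost every $t$. By Lemma \ref{lem:local}(d),
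\[
\int_0^\infty a^{-1}I_{n,i}(ct)\,dt=\frac1b\sum_{v\in O_{n,i}}\eta_v\to\zeta_i\,\E\eta=\frac{\E\eta}m\int_0^\infty Z_i(t)\,dt ,
\]
so Scheff\'e's lemma gives convergence in $L^1$. If $\theta_1=0$, then $Z_i$ is continuous on the compact set $[0,\infty]$, and \eqref{eq:claim} is uniform convergence on $\R_+$.
\end{proof}

\section{Discussion}\label{sec:disc}

When the limit has jumps, pending contacts and ill individuals behave differently. A super-spreader creates all its pending contacts at one instant, but the resulting cases appear over a period of time. If the finite delays have conditional densities, as in the Markovian model, no two vertices of an outbreak are infected at the same time. The upward jumps of $I_{n,i}$ then have size one, so $I_{n,i}(c\,\cdot)/a$ cannot converge in $\D$ to a process with positive jumps. This is why Theorems \ref{thm:main} and \ref{thm:prev} use different topologies.

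Theorem \ref{thm:main} implies that, for $0<u<1$, the time needed to infect a fraction $u$ of $O_{n,i}$, divided by $c$, converges in law to $m\int_0^{u\zeta_i}ds/\e_i(s)$. We make no claim about the time of the last infection. Assumption (A4) allows single delays much longer than $c$, and we have not assumed that $1/\e_i$ is integrable near $\zeta_i$.

Two regimes are left open. If $m=\infty$, Proposition \ref{prop:infinite} shows that the time scale is longer than $c$, but we do not identify a limit. If (A2) fails, then $X$ has bounded variation, and the proofs of Lemmas \ref{lem:X}, \ref{lem:late} and \ref{lem:entrance} do not apply.

\end{document}
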